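\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\m}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of the Borel dichotomy for modules over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laskowski and Ulrich that the modules over a countable commutative ring are either Borel complete or have only countably many countable isomorphism types. An explicit recursion takes the place of their Fra\"iss\'e-type limit, and a single module of sequences takes the place of both of their arguments with completions. The Borel completeness of torsion-free abelian groups follows in one more paragraph.
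\end{abstract}

\section{Introduction}

Friedman and Stanley~\cite{FS} proposed comparing classification problems for countable structures by means of Borel maps. For a theory $T$ in a countable language, let $\Mod(T)$ be the standard Borel space of its models with universe $\omega$. A \emph{Borel reduction} of $T$ to $S$ is a Borel map $\Mod(T)\to\Mod(S)$ under which two models are isomorphic exactly when their images are. The theory $S$ is \emph{Borel complete} if every $T$ has a Borel reduction to $S$. The theory of graphs is Borel complete~\cite{FS}, so it is always enough to reduce graphs to $S$.

Our subject is the theory of modules over a countable ring. All rings below are commutative and have a unit. For one class of rings the modules were classified long ago; see~\cite{Kothe} and also~\cite{CK}.

\begin{Theorem}[K\"othe]\label{kothe}
Every module over an Artinian principal ideal ring is a direct sum of cyclic modules.
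\end{Theorem}

Laskowski and Ulrich~\cite{LU} showed that all other countable rings lie at the opposite extreme. We give a new proof of their theorem.

\begin{Theorem}[Laskowski--Ulrich]\label{main}
Let $R$ be a countable commutative ring. If $R$ is an Artinian principal ideal ring, then there are only countably many countable $R$-modules up to isomorphism. Otherwise, the theory of $R$-modules is Borel complete.
\end{Theorem}

The proof has a combinatorial part and an algebraic part. The first, in Section~\ref{group}, produces one permutation group that serves for all rings. The second is organized around the following notion.

\begin{Definition}\label{ladder}
A \emph{ladder} in $R$ is a sequence $(\m_n,r_n,s_n)_{n\in\omega}$, where the $\m_n$ are maximal ideals (not necessarily distinct) and $r_n,s_n\in\m_n$, such that:
\begin{itemize}
\item[(L1)] for every $n$, the product $c_n=\prod_{j<n}r_js_j$ satisfies $\Ann(c_n)\subseteq\m_n$;
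\item[(L2)] for every $r\in R$, the set $\{n:r\in\m_n\}$ is finite or cofinite.
\end{itemize}
\end{Definition}

Section~\ref{reductions} proves that the theory of $R$-modules is Borel complete in two situations:
\begin{itemize}
\item (Theorem~\ref{A}) $R$ has a ladder.
\item (Theorem~\ref{B}) Some maximal ideal $\m$ of $R$ has $\dim_{R/\m}\m/\m^2\ge2$.
\end{itemize}
Section~\ref{final} shows that a ring in neither situation is an Artinian principal ideal ring. Besides Theorem~\ref{kothe} and the Borel completeness of graphs, we use only textbook commutative algebra, as in~\cite{AM}.

The original proof in~\cite{LU} first treats modules with countably many named submodules, by building a Fra\"iss\'e-type limit and then a coding structure on top of it. It next passes to free modules with named direct summands, and then gives three reductions to $R$-modules. Two of these complete the ring and use the Baire category theorem to find generic scalars. The sequel~\cite{LU2} extends those two reductions to noncommutative rings, by a more involved argument that quotes the theorem on named submodules. Here Theorem~\ref{A} does the work of both, and no completion or generic scalar appears.

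Several ideas are borrowed. From~\cite{LU} we take the plan of lifting all permutations of a set of labels, the device of recognizing a basis as what countably many named submodules leave out, and the choice of maximal ideals satisfying (L2). Our induction in Lemma~\ref{closed} is a one-point form of their amalgamation calculation, and Theorem~\ref{B} is a variant of their third reduction \cite[Theorem~3.21]{LU}. Freely extended finite maps, and coding by two equivalence relations, occur in the proof by Paolini and Shelah~\cite{PS} that torsion-free abelian groups are Borel complete. Crittenden and Harrison-Trainor~\cite{CH} recently simplified that proof. Their combinatorial structure has a stronger property than Proposition~\ref{Gamma} and implies it, but takes considerably longer to build. Our module in Section~\ref{single} is suggested by the gaps in Ulm sequences of elements of abelian groups~\cite{Kap}. The argument with long products in Lemma~\ref{local} is the standard one for T-nilpotent ideals, as in Bass~\cite{Bass}.

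We also recover the following theorem of \cite{PS} and \cite{LU}; the proof is in Section~\ref{tfabsec}.

\begin{Corollary}\label{tfab}
The theory of torsion-free abelian groups is Borel complete.
\end{Corollary}

The results of \cite{LU} and \cite{LU2} on noncommutative rings are not treated here.

\section{Orbit spans can avoid the basis}\label{group}

For a ring $R$, let $R^{(\omega)}$ be the free module with basis $(e_x)_{x\in\omega}$, and let $\supp(u)\subseteq\omega$ be the set of places where $u$ has a nonzero coordinate. A partial injection $f$ of $\omega$ \emph{applies to} $u$ if $\supp(u)\subseteq\dom(f)$. In that case $fu$ is obtained from $u$ by replacing each $e_x$ with $e_{f(x)}$. In particular, permutations of $\omega$ act on $R^{(\omega)}$. This section proves the following.

\begin{Proposition}\label{Gamma}
There are a surjection $\ell=(\ell_1,\ell_2):\omega\to\omega^2$ and a group $\Gamma$ of permutations of $\omega$ such that:
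\begin{enumerate}
\item for every permutation $h$ of $\omega^2$, some $\sigma\in\Gamma$ satisfies $\ell\circ\sigma=h\circ\ell$;
\item if $k$ is a field and $w\in k^{(\omega)}$ has $|\supp(w)|\ne1$, then the span of the orbit $\Gamma w$ contains no $e_x$.
\end{enumerate}
\end{Proposition}

We call $\ell(x)$ the \emph{label} of $x$.

\subsection{The basic maps}

List all quadruples in $\omega\times\{1,-1\}\times\omega\times\omega^2$, with repetitions allowed, as
\[
(j_n,\epsilon_n,x_n,\ell(n))\qquad(n\ge1)
\]
in such a way that $j_n,x_n<n$. This defines $\ell$, once $\ell(0)$ is chosen arbitrarily. Put $f_0=\emptyset$. For $n\ge1$, let $g_n$ be the restriction of $f_{j_n}^{\epsilon_n}$ to the points other than $x_n$, and put
\[
f_n=g_n\cup\{(x_n,n)\}.
\]
By induction, $f_n$ is a partial injection with
\[
\dom(f_n)\subseteq\{0,\dots,n-1\},\qquad \ran(f_n)\subseteq\{0,\dots,n\}.
\]
Call the maps $f_n$ and $f_n^{-1}$ \emph{basic}. Let $\Gamma$ be the group generated by those permutations of $\omega$ that are increasing unions of basic maps.

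\begin{proof}[Proof of Proposition~\ref{Gamma}(1)]
Every quadruple was listed. So if $f$ is basic and $x\notin\dom(f)$, then $f\cup\{(x,y)\}$ is basic for some $y$ with any prescribed label. Applying this to $f^{-1}$, we can likewise add any missing point to the range, prescribing the label of its preimage. Starting from $f_0$ and going back and forth, we obtain a permutation $\sigma$ that is an increasing union of basic maps and satisfies $\ell(\sigma(x))=h(\ell(x))$ for all $x$.
\end{proof}

\subsection{Closed subspaces}

A subspace $V\subseteq k^{(\omega)}$ is \emph{closed under $f$} if $fu\in V$ whenever $u\in V$ and $f$ applies to $u$. A subspace closed under all basic maps is invariant under the generators of $\Gamma$ and their inverses, hence under $\Gamma$. Since the case $w=0$ is trivial, Proposition~\ref{Gamma}(2) follows from the next lemma.

\begin{Lemma}\label{closed}
Every $w\in k^{(\omega)}$ with $|\supp(w)|\ge2$ lies in a subspace that is closed under all basic maps and contains no $e_x$.
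\end{Lemma}

\begin{proof}
We may replace $w$ by any vector obtained from it by successively applying basic maps, since such steps can be reversed. Do this so that $N=\max\supp(w)$ is as small as possible. Put $V_N=kw$, and for $n>N$ put
\[
V_n=\{u+f_nu': u,u'\in V_{n-1}\text{ and $f_n$ applies to $u'$}\}.
\]
These subspaces increase with $n$, and vectors in $V_n$ are supported in $\{0,\dots,n\}$. We show by induction that \emph{$V_n$ contains no $e_x$ and is closed under $f_j$ and $f_j^{-1}$ for all $j\le n$}. Then $\bigcup_nV_n$ is the required subspace.

Clearly $V_N$ contains no $e_x$. Among the maps $f_j^{\pm1}$ with $j\le N$, only $f_N^{-1}$ can have $N$ in its domain. It does not apply to $w$, because $f_N^{-1}w$ would be supported below $N$. So none of these maps applies to a nonzero vector of $V_N$, and closure is trivial.

Let $n>N$. By induction, $V_{n-1}$ is closed under $g_n$ and $g_n^{-1}$. Consider an element $v=u+f_nu'$ of $V_n$, written as above.
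\begin{itemize}
\item[(i)] \emph{If $n\notin\supp(v)$, then $v\in V_{n-1}$.} Indeed, the coordinate of $v$ at $n$ is the coordinate of $u'$ at $x_n$. If it is zero, then $f_nu'=g_nu'\in V_{n-1}$.
\item[(ii)] \emph{If $f_n^{-1}$ applies to $v$, then $f_n^{-1}v\in V_{n-1}$.} Indeed, $u=v-f_nu'$ is then supported in $\ran(f_n)\setminus\{n\}=\ran(g_n)$, so $f_n^{-1}v=g_n^{-1}u+u'\in V_{n-1}$.
\end{itemize}
By (ii), $V_n$ is closed under $f_n^{-1}$. The other maps in question omit $n$ from their domains, so by (i) they apply only to those vectors of $V_n$ that lie in $V_{n-1}$. The images lie in $V_n$, by induction for $f_j^{\pm1}$ with $j<n$ and by definition for $f_n$. Finally, suppose $e_x\in V_n$. If $x<n$, then $e_x\in V_{n-1}$ by (i). If $x=n$, then $e_{x_n}\in V_{n-1}$ by (ii). Both contradict the inductive hypothesis.
\end{proof}

\section{The two Borel reductions}\label{reductions}

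Each reduction below produces an infinite quotient, or an infinite submodule, of a fixed countable module. In each case, membership in the relevant submodule is a Borel condition on the input. Listing the least coset representatives, or the elements, in a fixed order then gives a Borel map to modules with universe $\omega$. ``Almost all'' means all but finitely many.

\begin{Theorem}\label{A}
If a countable ring $R$ has a ladder, then the theory of $R$-modules is Borel complete.
\end{Theorem}

\begin{quotation}
\noindent\textbf{Until Theorem~\ref{A} is proved, fix $R$, a ladder $(\m_n,r_n,s_n)_{n\in\omega}$ in $R$, and $\ell,\Gamma$ as in Proposition~\ref{Gamma}. Write $F=R^{(\omega)}$.}
\end{quotation}

Let $\pp$ be the set of elements of $R$ that lie in almost all $\m_n$. By (L2), an element outside $\pp$ lies in only finitely many $\m_n$. It follows that $\pp$ is a prime ideal.

\subsection{From a graph to a sequence of submodules}\label{tags}

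Call $v\in F$ a \emph{monomial} if exactly one of its coordinates lies outside $\pp$. Thus $v\equiv de_x\pmod{\pp F}$ for a unique $x$ and some $d\notin\pp$, and we give $v$ the label $\ell(x)$. Let $D$ be the countable set of vectors in $F$ that are not monomials; it contains the zero vector $0$. Put $I=D\sqcup\{1,2,3,4\}$, and fix a partition of $\omega$ into infinite sets $S_i$, for $i\in I$.

Given a graph with vertex set $\omega$ and edge relation $G\subseteq\omega^2$, define submodules $U_i\subseteq F$ as follows:
\begin{itemize}
\item for $w\in D$, $U_w$ is generated by $\Gamma w$ (so $U_0=0$);
\item for $i=1,2$, $U_i$ is generated by the vectors $e_x-e_y$ with $\ell_i(x)=\ell_i(y)$;
\item $U_3$ is generated by the $e_x$ with $\ell_1(x)=\ell_2(x)$;
\item $U_4$ is generated by the $e_x$ with $\ell(x)\in G$.
\end{itemize}
Then put
\[
K_n=U_i+\m_nF\quad(n\in S_i),\qquad
F_i=\{v\in F: v\in K_n\text{ for almost all }n\in S_i\}.
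\]
Note that $F_0=\pp F$ and that $U_i+\pp F\subseteq F_i$ for every $i\in I$. We write $K_n'$ and $F_i'$ for the submodules obtained from a second graph $G'$.

\begin{Lemma}\label{read}
\begin{enumerate}
\item If $G\cong G'$, then some automorphism of $F$ maps $K_n$ onto $K_n'$ for every $n$.
\item If some automorphism of $F/F_0$ maps $F_i/F_0$ onto $F_i'/F_0$ for every $i\in I$, then $G\cong G'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Given an isomorphism $h:G\to G'$, take $\sigma\in\Gamma$ with $\ell\circ\sigma=(h\times h)\circ\ell$. It preserves $U_i$ for $i\ne4$, and it maps $U_4$ onto the corresponding submodule for $G'$.

(2) We show how to read $G$ from the $F_i$.

\medskip\noindent\textbf{Claim 1.} A vector $v\in F$ is a monomial if and only if $v\notin\bigcup_{w\in D}F_w$.

\smallskip
If $v$ is not a monomial, then $v\in D$ and $v\in F_v$. Suppose that $v$ is a monomial and $w\in D$. For almost all $n$, the coordinates of $v$ and $w$ that lie outside $\m_n$ are exactly those that lie outside $\pp$. For these $n$, Proposition~\ref{Gamma}(2) over the field $R/\m_n$ gives $v\notin U_w+\m_nF$. Hence $v\notin F_w$.

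\medskip\noindent\textbf{Claim 2.} Let $v\equiv de_x$ and $v'\equiv d'e_{x'}$ be monomials.
\begin{itemize}
\item[(a)] For $i=1,2$, $\ell_i(x)=\ell_i(x')$ if and only if $rv-r'v'\in F_i$ for some $r,r'\in R\setminus\pp$.
\item[(b)] $\ell_1(x)=\ell_2(x)$ if and only if $v\in F_3$, and $\ell(x)\in G$ if and only if $v\in F_4$.
\end{itemize}

The forward implications follow from $U_i+\pp F\subseteq F_i$, taking $r=d'$ and $r'=d$ in (a). For the converses, observe that a linear map $\pi:F\to R$ that vanishes on $U_i$ sends $K_n$ into $\m_n$ for all $n\in S_i$, and so sends $F_i$ into $\pp$. If $\ell_i(x)\ne\ell_i(x')$, let $\pi$ be the sum of the coordinates at all $y$ with $\ell_i(y)=\ell_i(x)$. Then $\pi(rv-r'v')\equiv rd\not\equiv0\pmod\pp$, so $rv-r'v'\notin F_i$. For (b), let $\pi$ be the coordinate at $x$.

\medskip
Everything in the two claims depends only on cosets modulo $F_0$. By Claim~1, the given automorphism permutes the cosets of monomials. By Claim~2(a) and the surjectivity of $\ell$, there are permutations $h_1,h_2$ of $\omega$ such that it sends each monomial with label $(\alpha,\beta)$ to one with label $(h_1(\alpha),h_2(\beta))$. By Claim~2(b), $h_1=h_2$, and this permutation is an isomorphism from $G$ to $G'$.
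\end{proof}

\subsection{From a sequence of submodules to a single module}\label{single}

Put $a_n=r_0\cdots r_{n-1}$ and $b_n=s_0\cdots s_{n-1}$, so that $c_n=a_nb_n$; empty products are $1$. Let $N_n=F/c_nK_n$. Since $\m_nF\subseteq K_n$,
\begin{equation}\label{kill}
\text{$c_nr_n$ and $c_ns_n$ annihilate $N_n$.}
\end{equation}
Since $F$ is free, (L1) shows that every vector of $F$ annihilated by $c_n$ lies in $\m_nF\subseteq K_n$. Hence, for $v\in F$,
\begin{equation}\label{detect}
\text{$c_nv$ is zero in $N_n$ if and only if $v\in K_n$.}
\end{equation}
For $v\in F$ and $j\in\omega$, let
\[
v^{[j]}=(\underbrace{0,\dots,0}_{j},\ v,\ r_jv,\ r_jr_{j+1}v,\ \dots)\in\prod_{n\in\omega}N_n,
\]
where each entry is read in the corresponding $N_n$. Let $M=M(G)$ be the submodule generated by all the $v^{[j]}$. The sequences $v^{[j]}$ and $(r_jv)^{[j+1]}$ differ only in entry $j$. Therefore every element of $M$ agrees from entry $j$ onward with $u^{[j]}$, for some $j\in\omega$ and $u\in F$.

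Define submodules of $M$ by
\begin{align*}
W&=\{m\in M: b_nm\in c_nM\text{ for all }n\},\\
W_i&=\{m\in W: b_nm\in c_nr_nM\text{ for almost all }n\in S_i\}\qquad(i\in I).
\end{align*}
These definitions mention only the module structure of $M$ and data that do not depend on $G$. For orientation, take $R=\Z$ and $r_n=s_n=p$. Then $W$ consists of the $m$ for which each $p^nm$ has $p$-height at least $2n$, and the $W_i$ record where this inequality is strict.

\begin{Lemma}\label{recover}
The map $\iota(v)=v^{[0]}$ induces an isomorphism $F/F_0\to W/W_0$ that takes $F_i/F_0$ onto $W_i/W_0$ for every $i\in I$.
\end{Lemma}

\begin{proof}
For all $v\in F$ and $n\in\omega$ we have
\begin{equation}\label{shift}
b_nv^{[0]}=c_nv^{[n]}.
\end{equation}
Indeed, entry $j$ of the left side is $b_na_jv$. For $j\ge n$ this is $c_nr_n\cdots r_{j-1}v$. For $j<n$ it is zero by \eqref{kill}, since $c_js_j$ divides $b_na_j$. In particular, $\iota(F)\subseteq W$.

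\medskip\noindent\textbf{Claim 1.} $b_nv^{[0]}\in c_nr_nM$ if and only if $v\in K_n$.

\smallskip
Entry $n$ of $b_nv^{[0]}$ is $c_nv$, while entry $n$ of any element of $c_nr_nM$ is zero by \eqref{kill}. So the forward implication follows from \eqref{detect}. Conversely, if $v\in K_n$, then entry $n$ of $c_nv^{[n]}$ is zero, so $b_nv^{[0]}=c_nv^{[n]}=c_nr_nv^{[n+1]}$.

\medskip\noindent\textbf{Claim 2.} For every $m\in W$ there are $v\in F$ and $j\in\omega$ with $b_jm=b_jv^{[0]}$.

\smallskip
Choose $j$ and $u$ such that $m$ agrees with $u^{[j]}$ from entry $j$ onward. We have $b_jm\in c_jM$, and by \eqref{kill}, $c_j$ annihilates $N_n$ for all $n<j$. So the entries of $b_jm$ before entry $j$ vanish, and $b_jm=(b_ju)^{[j]}$. Reading $b_jm\in c_jM$ at entry $j$ gives $b_ju\in c_jF+c_jK_j=c_jF$. Write $b_ju=c_jv$. Then $b_jm=c_jv^{[j]}=b_jv^{[0]}$ by \eqref{shift}.

\medskip
Claim~1 gives $\iota^{-1}(W_i)=F_i$. In Claim~2, the difference $m-\iota(v)\in W$ is annihilated by $b_n$ for all $n\ge j$, so it belongs to $Z=\bigcap_{i\in I}W_i$. Thus $W=\iota(F)+Z$ and $W_i=\iota(F_i)+Z$. As $F_0\subseteq F_i$, we get $W_0\subseteq W_i$, and the lemma follows.
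\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $G\cong G'$, then the automorphism in Lemma~\ref{read}(1), applied to each entry, induces an isomorphism $M(G)\to M(G')$. Conversely, any isomorphism $M(G)\to M(G')$ respects $W$ and every $W_i$, so $G\cong G'$ by Lemmas~\ref{recover} and~\ref{read}(2).

The module $M(G)$ is infinite, since it has $F/\pp F$ as a subquotient. It is the image of the fixed countable module $\bigoplus_{j\in\omega}F$ under $(v_j)_j\mapsto\sum_jv_j^{[j]}$. A tuple $(v_j)_j$ is in the kernel exactly when $\sum_{j\le n}r_j\cdots r_{n-1}v_j\in c_nK_n$ for all $n$, and this is a Borel condition on $G$. So $G\mapsto M(G)$ is a Borel reduction.
\end{proof}

\subsection{Two independent elements of $\m/\m^2$}

\begin{Theorem}\label{B}
If a countable ring $R$ has a maximal ideal $\m$ with $\dim_{R/\m}\m/\m^2\ge2$, then the theory of $R$-modules is Borel complete.
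\end{Theorem}

\begin{proof}
Put $k=R/\m$. The polynomial ring $k[t]$ has the constant ladder $((t),t,t)$. By Theorem~\ref{A}, it suffices to reduce $k[t]$-modules to $R$-modules.

Choose $x,y\in\m$ that are linearly independent modulo $\m^2$, and an $R$-linear map $\tau:\m\to k[t]$ with $\tau(x)=1$ and $\tau(y)=t$. Given a $k[t]$-module $V$ with universe $\omega$, let $P$ be the free $R$-module with basis $(e_v)_{v\in V}$. Define an $R$-linear map
\[
\theta:\m P\to V,\qquad \theta\Bigl(\sum_v q_ve_v\Bigr)=\sum_v\tau(q_v)v\quad(q_v\in\m),
\]
and put $H(V)=P/\ker\theta$. The kernel depends on $V$ in a Borel way, and an isomorphism $V\cong V'$ induces an isomorphism $H(V)\cong H(V')$.

Since $\theta(xe_v)=v$, the map $\theta$ identifies $\m H(V)$ with $V$ as a $k$-vector space. In particular, $H(V)$ is infinite. Moreover, $\theta(yz)=t\,\theta(xz)$ for every $z\in P$. So under this identification, $\{(xm,ym):m\in H(V)\}$ is the graph of multiplication by $t$ on $V$. Hence $H(V)\cong H(V')$ implies $V\cong V'$.
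\end{proof}

\subsection{Torsion-free abelian groups}\label{tfabsec}

This subsection is not needed for Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{tfab}]
Let $p_n$ be the $n$th prime. Apply Section~\ref{tags} to the ladder $(p_n\Z,p_n,p_n)$ in $\Z$, for which $\pp=0$. Put
\[
A=A(G)=\sum_np_n^{-1}K_n,\qquad\text{so that } F\subseteq A\subseteq\Q^{(\omega)}.
\]
The map $G\mapsto A(G)$ is Borel, and it preserves isomorphism by Lemma~\ref{read}(1). Let $A_i$ be the set of elements of $A$ that lie in $p_nA$ for almost all $n\in S_i$. The denominators in $p_j^{-1}K_j$ are prime to $p_n$ for $j\ne n$, so $F\cap p_nA=K_n+p_nF=K_n$. Hence $F\cap A_i=F_i$. Membership in $A_i$ is unaffected by multiplying by a nonzero integer, and every element of $A$ has a multiple by such an integer in $F$. So both claims in the proof of Lemma~\ref{read} hold with $A,A_i$ in place of $F,F_i$, a monomial now being an element of $A$ with exactly one nonzero coordinate. As in that proof, $A(G)\cong A(G')$ implies $G\cong G'$.
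\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

It remains to see what a ring without a ladder looks like.

\subsection{The number of maximal ideals}

\begin{Lemma}\label{many}
A countable ring $R$ with infinitely many maximal ideals has a ladder.
\end{Lemma}

\begin{proof}
The space $2^R$ is compact and metrizable, so some sequence $(\m_n)$ of distinct maximal ideals converges in it. This is condition (L2), and as before the limit $\pp$ is a prime ideal. At most one $\m_n$ equals $\pp$; discard it. By maximality we can then choose $r_n\in\m_n\setminus\pp$ for each $n$. Each $r_j$ lies in only finitely many $\m_n$, so after passing to a subsequence we have $r_j\notin\m_n$ whenever $j<n$. Put $s_n=r_n$. Then $c_n\notin\m_n$, so $\Ann(c_n)\subseteq\m_n$ because $\m_n$ is prime.
\end{proof}

\subsection{The localizations}

\begin{Lemma}\label{local}
Suppose that $R$ has no ladder and that $\m$ is a maximal ideal with $\dim_{R/\m}\m/\m^2\le1$. Then $R_\m$ has finitely many ideals, all of them principal.
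\end{Lemma}

\begin{proof}
An element of $R$ is nonzero in $R_\m$ exactly when its annihilator is contained in $\m$. Therefore
\begin{itemize}
\item[$(*)$] for every sequence $t_0,t_1,\ldots\in\m$, some product $t_0\cdots t_n$ is zero in $R_\m$,
\end{itemize}
since otherwise $(\m,t_{2n},t_{2n+1})_{n\in\omega}$ would be a ladder.

Choose $x\in\m$ with $\m=(x)+\m^2$. The $R_\m$-module $B=\m R_\m/xR_\m$ satisfies $\m B=B$. So whenever $t\in R$ and $tB\ne0$, there is $t'\in\m$ with $tt'B\ne0$. If $B$ were nonzero, repeating this step from $t=1$ would contradict $(*)$. Hence $\m R_\m=xR_\m$. Applying $(*)$ to the constant sequence $x$ shows that $x$ is nilpotent in $R_\m$. Thus every nonzero element of $R_\m$ is a unit times a power of $x$, and the ideals of $R_\m$ are the finitely many $x^jR_\m$.
\end{proof}

\subsection{Completing the proof}

Let $R$ be a countable ring whose theory of modules is not Borel complete. By Theorem~\ref{A}, $R$ has no ladder. By Theorem~\ref{B}, $\dim_{R/\m}\m/\m^2\le1$ for every maximal ideal $\m$. Lemmas~\ref{many} and~\ref{local} now show that $R$ has finitely many maximal ideals, and that each $R_\m$ is a principal ideal ring with finitely many ideals. An ideal of $R$ is determined by its localizations at the maximal ideals, so $R$ has finitely many ideals and is Artinian. It is therefore the finite product of the rings $R_\m$ \cite[Theorem~8.7]{AM}, and so is a principal ideal ring.

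Finally, let $R$ be an Artinian principal ideal ring. It is a finite product of local rings, in each of which every ideal is a power of the nilpotent maximal ideal. So $R$ has finitely many ideals $J_1,\dots,J_q$. By Theorem~\ref{kothe}, every countable $R$-module is isomorphic to $\bigoplus_{i=1}^q(R/J_i)^{(\kappa_i)}$ for some cardinals $\kappa_1,\dots,\kappa_q\le\aleph_0$. There are only countably many choices of these cardinals. \qed

\begin{thebibliography}{99}

\bibitem{AM} M.\ F.\ Atiyah and I.\ G.\ Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, Reading, MA, 1969.

\bibitem{Bass} H.\ Bass, Finitistic dimension and a homological generalization of semi-primary rings, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{95} (1960), 466--488.

\bibitem{CK} I.\ S.\ Cohen and I.\ Kaplansky, Rings for which every module is a direct sum of cyclic modules, \emph{Math.\ Z.} \textbf{54} (1951), 97--101.

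\bibitem{CH} G.\ Crittenden and M.\ Harrison-Trainor, On the Borel completeness of torsion-free abelian groups and a Slaman-Wehner degree spectrum, preprint (2026), arXiv:2610.05451.

\bibitem{FS} H.\ Friedman and L.\ Stanley, A Borel reducibility theory for classes of countable structures, \emph{J.\ Symbolic Logic} \textbf{54} (1989), no.~3, 894--914.

\bibitem{Kap} I.\ Kaplansky, \emph{Infinite abelian groups}, revised edition, University of Michigan Press, Ann Arbor, 1969.

\bibitem{Kothe} G.\ K\"othe, Verallgemeinerte Abelsche Gruppen mit hyperkomplexem Operatorenring, \emph{Math.\ Z.} \textbf{39} (1935), 31--44.

\bibitem{LU} M.\ C.\ Laskowski and D.\ S.\ Ulrich, Borel complexity of modules, \emph{Ann.\ Pure Appl.\ Logic} \textbf{177} (2026), no.~9, 103780. Numbering follows arXiv:2209.06898.

\bibitem{LU2} M.\ C.\ Laskowski and D.\ S.\ Ulrich, Borel completeness of $R$-modules when $R$ fails the DCC on pp-definable subgroups, preprint (2026), arXiv:2608.24737.

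\bibitem{PS} G.\ Paolini and S.\ Shelah, Torsion-free abelian groups are Borel complete, \emph{Ann.\ of Math.\ (2)} \textbf{199} (2024), no.~3, 1177--1224.

\end{thebibliography}
\end{document}
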